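\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the generalized spectral radius formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I$ be a closed ideal of a $C^*$-algebra $A$. Loring and Shulman showed
that the infimum of $\|(1+e)x(1+e)^{-1}\|$ over $e\in I$ is the larger of the
spectral radius of $x$ and the norm of $x$ in $A/I$. Their proof relies on a
lifting theorem obtained from quasicentral approximate units. We prove their
result in full, including commuting families and attainment of the infimum,
by writing down $e$ and adding two inequalities. Only Gelfand's formula and
the continuous functional calculus are needed.

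The expression for $e$ also shows when their partial solution of Olsen's
question can be realized by a perturbation from a Schatten class.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a $C^*$-algebra and $I$ is a closed two-sided ideal of $A$.
We write $r(x)$ for the spectral radius of $x\in A$ and $\dot x$ for its class
in $A/I$. Conjugation by an invertible element of $1+I$ changes neither $r(x)$
nor $\dot x$, so it cannot bring the norm of $x$ below $r(x)$ or below
$\|\dot x\|$. Loring and Shulman \cite{LS} proved that there is no other
obstruction:
$$\max\{r(x),\|\dot x\|\}=\inf\|(1+e)x(1+e)^{-1}\|,$$
where $e$ runs over the elements of $I$ with $1+e$ invertible. They also showed
that the infimum is a minimum when $r(x)<\|\dot x\|$, and that one $e$ serves
for finitely many commuting elements. They applied this to a question of Olsen
\cite{Olsen}, and later to semiprojectivity \cite{LSalg}.

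Everything comes down to the following question.

\medskip

{\it Suppose $a_1,\ldots,a_n$ commute, $r(a_j)<1$ and $\|\dot a_j\|\le 1$.
Is there a positive invertible $z\in 1+I$ with $a_j^*za_j\le z$ for all $j$?}

\medskip

\noindent The earlier answers are these.

\medskip

1) For $I=A$ and a single element one takes $z=\sum_{k\ge0}(a^*)^ka^k$. This
goes back to Rota \cite{Rota} for operators and to Murphy and West \cite{MW}
for $C^*$-algebras. For matrices the inequality is associated with Lyapunov and
Stein \cite{Stein}.

2) Commuting operators, with no ideal present, were treated by Fong and Sourour
\cite{FS}.

3) For a general ideal the only proof we know is that of \cite{LS}. It first
finds $0\le i_0\le 1$ in $I$ such that all the $(1-i_0)a_j$ are contractions,
and then inserts $1-(1-i_0)^2$ into a multiple version of Rota's series. The
element $i_0$ is supplied by a lifting theorem from \cite{LSlift} (see Theorem
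3.2 there). That theorem is proved using the existence of quasicentral
approximate units, a chain of norm estimates for them, and an infinite sequence
of corrections modeled on work of Akemann and Pedersen \cite{AP}.

\medskip

In this note we show that the lifting step can be omitted. There is no need to
shrink the $a_j$ to contractions. It is enough to bound the excess $a_j^*a_j-1$
from above by a positive element $d$ of $I$, and the sum of the positive parts
of these excesses is such a bound. The series built from $d$ decreases by at
least $d$ under $x\mapsto a_j^*xa_j$, which cancels the excess
(Lemma~\ref{lemma}).

The rescaling, the use of a multiple series with terms in $I$, and the final
square root are taken from \cite{LS}. Cutting off a spectrum by functional
calculus is the usual way to lift a single contraction. Our contribution is to
use the cut-off part additively, as the first term of the series. This makes the
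proof self-contained and the similarity explicit.

Section 2 contains the whole proof (Theorem \ref{main}). Section 3 is not needed
for it; there we use the explicit similarity to refine the application to
Olsen's question (Theorem \ref{schatten}).

\section{Generalized spectral radius formula}

If $A$ has no unit we adjoin one. This affects neither $r(x)$ nor $\|\dot x\|$,
and $I$ remains a closed ideal. For a self-adjoint $h$ we put $h_+=f(h)$, where
$f(t)=\max\{t,0\}$. Thus $h_+\ge0$ and $h_+\ge h$.

The following statement contains both assertions of \cite[Theorem 1]{LS}.

\begin{theorem}\label{main}
Let $a_1,\ldots,a_n$ be commuting elements of $A$, let
$m_j=\max\{r(a_j),\|\dot a_j\|\}$, and let $\epsilon>0$. There is a positive
$e\in I$ such that
$$m_j\;\le\;\|(1+e)a_j(1+e)^{-1}\|\;\le\;m_j+\epsilon,\qquad j=1,\ldots,n,$$
and such that the left inequality is an equality for every $j$ with
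$r(a_j)<\|\dot a_j\|$.
\end{theorem}

We begin with the normalized case.

\begin{lemma}\label{lemma}
If $a_1,\ldots,a_n\in A$ commute, $r(a_j)<1$ and $\|\dot a_j\|\le1$ for all $j$,
then some positive $e\in I$ makes all the $(1+e)a_j(1+e)^{-1}$ contractions.
\end{lemma}

\begin{proof}
For an $n$-tuple $k$ of non-negative integers write
$a^k=a_1^{k_1}\cdots a_n^{k_n}$, and put
\begin{equation}\label{def}
d=\sum_{j=1}^n(a_j^*a_j-1)_+,\qquad w=\sum_k(a^k)^*\,d\,a^k,\qquad
y=(1+w)^{1/2}.
\end{equation}
Functional calculus commutes with the quotient map and
$\dot a_j^*\dot a_j\le1$, so $d\in I$. The series converges absolutely, since
$\sum_k\|a^k\|^2\le\prod_j\sum_{l\ge0}\|a_j^l\|^2<\infty$ by Gelfand's formula
and the root test. Hence $0\le w\in I$, and so $0\le e:=y-1\in I$.

By commutativity, $a_j^*wa_j$ is the sum of those terms of $w$ that have
$k_j\ge1$. The omitted terms are positive, and the one with $k=0$ is $d$.
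Together with the definition of $d$ this gives
$$a_j^*wa_j\le w-d,\qquad a_j^*a_j\le 1+d.$$
Adding, we get $a_j^*y^2a_j\le y^2$. Therefore
$\|ya_jy^{-1}\|^2=\|y^{-1}a_j^*y^2a_jy^{-1}\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $t_j=m_j$ if $r(a_j)<\|\dot a_j\|$, and $t_j=m_j+\epsilon$ otherwise. In
both cases $t_j>r(a_j)$ and $t_j\ge\|\dot a_j\|$. Lemma \ref{lemma} for the
elements $a_j/t_j$ gives a positive $e\in I$ with
$\|(1+e)a_j(1+e)^{-1}\|\le t_j$ for all $j$. This norm is at least $m_j$,
because $(1+e)a_j(1+e)^{-1}$ has the same spectrum and the same image in $A/I$
as $a_j$.
\end{proof}

The lower bound just given holds for every $e\in I$ with $1+e$ invertible. So
the case $n=1$ reads as follows.

\begin{cor}
For every $a\in A$,
$$\max\{r(a),\|\dot a\|\}=
\inf\{\|(1+e)a(1+e)^{-1}\| : e\in I,\ 1+e \text{ invertible}\},$$
and the infimum is a minimum when $r(a)<\|\dot a\|$.
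\end{cor}

\begin{remark}
The ideal does not appear in \eqref{def}. Thus in Lemma \ref{lemma} the same $e$
works for every ideal modulo which the $a_j$ are contractions. Since
$\sqrt{1+t}-1\le t/2$ for $t\ge0$, we also have
$$\|e\|\le\frac{\|d\|}{2}\,\prod_{j=1}^n\sum_{l\ge0}\|a_j^l\|^2 .$$
\end{remark}

\section{Olsen's question}

Let $\mathcal H$ be an infinite-dimensional Hilbert space. For
$T\in\mathcal{B(H)}$ we write $\|T\|_e$, $\sigma_e(T)$ and $r_e(T)$ for the
norm, the spectrum and the spectral radius of $T$ in the Calkin algebra. Olsen
\cite{Olsen} asked whether, for a polynomial $p$, there is always a compact $K$
with $\|p(T+K)\|=\|p(T)\|_e$. By \cite[Theorem 6]{LS} one $K$ does this for
$p_1,\ldots,p_n$ provided that
\begin{equation}\label{gap}
r_e(p_j(T))<t_j:=\|p_j(T)\|_e,\qquad j=1,\ldots,n.
\end{equation}
Formula \eqref{def} recovers this result and tells us when $K$ can be taken in a
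Schatten class.

Let $\mathcal J$ be either the ideal of compact operators or a Schatten class
$\mathcal S_q$, $1\le q<\infty$. In each case $\mathcal J$ is a self-adjoint
ideal containing the finite rank operators, it is complete in a norm satisfying
$\|XYZ\|_{\mathcal J}\le\|X\|\,\|Y\|_{\mathcal J}\|Z\|$, and
$0\le X\le Y\in\mathcal J$ implies $X\in\mathcal J$.

\begin{theorem}\label{schatten}
Assume \eqref{gap}. An operator $K\in\mathcal J$ with $\|p_j(T+K)\|=t_j$ for all
$j$ exists if and only if
\begin{equation}\label{excess}
\bigl(p_j(T)^*p_j(T)-t_j^2\bigr)_+\in\mathcal J,\qquad j=1,\ldots,n.
\end{equation}
For the ideal of compact operators, \eqref{excess} always holds.
\end{theorem}

\begin{proof}
The last assertion follows by passing to the Calkin algebra, as in
Lemma~\ref{lemma}.

Suppose $X$ and $Y$ are self-adjoint and $X_+,Y\in\mathcal J$. If $P$ is the
spectral projection of $X+Y$ for $(0,\infty)$, then
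$$0\le(X+Y)_+=P(X+Y)P\le P(X_++Y)P\in\mathcal J,$$
so $(X+Y)_+\in\mathcal J$. It follows that \eqref{excess} is unaffected when an
element of $\mathcal J$ is added to $T$. If $\|p_j(T+K)\|=t_j$ for all $j$, the
positive parts for $T+K$ are zero. Hence \eqref{excess} is necessary.

Now assume \eqref{excess}. Let $F$ be the set of $\lambda\in\sigma(T)$ with
$|p_j(\lambda)|\ge t_j$ for some $j$. By \eqref{gap} and the maximum principle,
$F$ is a compact subset of the unbounded component of
$\mathbb C\setminus\sigma_e(T)$. Every point of $\sigma(T)$ in that component is
isolated in $\sigma(T)$ and has a Riesz idempotent of finite rank
\cite[Section XI.8]{GGK}. So $F$ is finite, and its Riesz idempotent $E$ has
finite rank. For $\mu\in\sigma_e(T)$, the finite rank perturbation
$T(1-E)+\mu E$ of $T$ has spectrum $\sigma(T)\setminus F$. Replacing $T$ by this
operator, we may assume that $r(p_j(T))<t_j$ for all $j$.

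Apply Lemma \ref{lemma} to $a_j=p_j(T)/t_j$, with $I$ the compact operators. By
\eqref{excess}, $d\in\mathcal J$. The series in \eqref{def} then converges
absolutely in $\mathcal J$, so $e=w(1+y)^{-1}\in\mathcal J$. Hence
$$K=yTy^{-1}-T=(eT-Te)y^{-1}\in\mathcal J,$$
and $t_j\le\|p_j(T+K)\|=\|yp_j(T)y^{-1}\|\le t_j$ for all $j$.
\end{proof}

\end{document}
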